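\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\MM{\mathbb{M}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\Y{\mathcal{Y}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\dv}{div}

\begin{document}
\sloppy

\title{Hypertranscendence and towers of difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
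We consider the meromorphic functions obtained from $\C(x)$ by solving, any number of times, linear shift equations whose coefficients were obtained earlier, or their analogues on complex abelian varieties. We determine which of them are differentially algebraic over the periodic functions. They are expressed by periodic functions, exponentials and theta functions of an explicit form, which does not depend on the number or the orders of the equations. We also prove that, over a field of such functions, every tower is linearly disjoint from the field of all differentially algebraic meromorphic functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The special functions of the calculus of finite differences are built in stages. The function $\Gamma$ solves an equation with rational coefficients, and the Barnes function solves an equation with coefficient $\Gamma$. Basic and elliptic hypergeometric functions solve equations whose coefficients are themselves solutions of simpler difference equations. We determine, for any number of stages and any orders, which functions so obtained satisfy an algebraic differential equation with periodic coefficients.

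Fix $h\in\C^*$. Let $\M$ be the field of meromorphic functions on $\C$, with the automorphism $\rho:y(x)\mapsto y(x+h)$ and the derivation $\delta=d/dx$. Let $C_h$ be the field of $h$-periodic functions. A function is \emph{differentially algebraic} over a field if it and its derivatives are algebraically dependent over that field, and \emph{hypertranscendental} otherwise.

A \emph{tower} is a chain of fields $\C(x)=K_0\subset K_1\subset\dots\subset K_m\subset\M$ in which each $K_{i+1}$ is generated over $K_i$ in one of two ways:
\begin{itemize}
\item[(L)] by the entries of a vector $Y\in\M^n$ with $\rho(Y)=AY$, where $A\in\GL_n(K_i)$;
\item[(A)] by the coordinates of a holomorphic map $Q$ from $\C$ to a complex abelian variety $\A$, with $\rho(Q)-Q\in\A(K_i)$.
\end{itemize}
The tower is \emph{linear} if only (L) is used. These are difference analogues of the operations defining the classical functions of Painlev\'e and Umemura \cite{Ume}. Linear towers contain the multiple gamma functions with equal periods and the nested sums and products. After the substitution $t=q^{x/h}$, they also contain all solutions of linear $q$-difference equations over $\C(t)$ that are meromorphic on $\C^*$. General towers contain, in addition, all meromorphic solutions of linear equations with elliptic coefficients.

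By Puiseux expansion at $0$, we view an algebraic closure $\overline\M$ of $\M$ as a field of germs of analytic functions on intervals $(0,\varepsilon)$. Let $k\subset\overline\M$ be the algebraic closure of $C_h$. Let $\mathcal Z$ be the space of germs $z$ such that $z'\in k[x]$.

\begin{theo}\label{thm}
Let $f\in\M$ belong to a tower.
\begin{enumerate}
\item Suppose that the tower is linear. Then $f$ is differentially algebraic over $C_h$ if and only if
$$f\in k(x)\left(e^{z_1},\dots,e^{z_r}\right)\quad\text{for some } z_1,\dots,z_r\in\mathcal Z.$$
\item In general, $f$ is differentially algebraic over $C_h$ if and only if it belongs to the field generated over $k(x)$ by the functions
$$z_1,\qquad \exp\int z_1\,dz_2,\qquad (\partial^\alpha\vartheta)(z_1,\dots,z_g),$$
where the $z_i$ range over $\mathcal Z$, and $\partial^\alpha\vartheta$ over the theta functions of complex abelian varieties and their partial derivatives.
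\end{enumerate}
\end{theo}

In particular, $f$ is hypertranscendental over $\C(x)$ unless it has the stated form. Theorem~\ref{thm} follows from a statement of algebraic independence. Let $\MM=k\cdot\M$, and let $\D$ be the field of all elements of $\MM$ that are differentially algebraic over $C_h$. The elements of $\D$ need not satisfy any difference equation.

\begin{theo}\label{thm2}
There is a subfield $\Theta$ of $\D$, contained in the field of Theorem~\ref{thm}(2), such that for every tower the fields $\Theta K_m$ and $\D$ are linearly disjoint over $\Theta$. For linear towers, the same holds with a field $\Theta$ contained in $k(x)(e^z:z\in\mathcal Z)$.
\end{theo}

Thus adjoining Bessel functions or meromorphic Painlev\'e transcendents creates no new algebraic relation among the functions of a tower. Hypertranscendence reduces to non-membership in $\Theta$, which can often be checked without computing a Galois group. Here is an example.

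\begin{coro}\label{cor}
Let $K=C_h(e^{p(x)}:p\in\C[x])$, and let $a_0,\dots,a_n\in K[x]$ with $a_0a_n\ne0$. Suppose that one of the $a_i$ has larger degree in $x$ than all the others. Then every nonzero $f\in\M$ with $a_0f+\dots+a_n\rho^nf=0$ is hypertranscendental over $C_h(x)$.
\end{coro}

This applies to $\Gamma$. It also applies to the Wannier--Stark equation $f(x+1)+f(x-1)=(x+V(x))f(x)$, for any potential $V\in K$, such as $\cos\alpha x+\cos\beta x^2$.

The subject begins with H\"older's theorem on $\Gamma$ \cite{Ho}. Functions satisfying linear equations of both kinds over $\C(x)$ were studied by B\'ezivin and Gramain \cite{BG} and by Sch\"afke and Singer \cite{SS}. Hardouin and Singer \cite{HS} developed a Galois theory for differential relations among solutions of linear difference equations. With it, Adamczewski, Dreyfus and Hardouin \cite{ADH} treated equations of any order over $\C(x)$, for solutions in fields without nonconstant periodic functions or exponentials. Dreyfus \cite{Dre} removed this restriction. His theorem is our starting point. It concerns a single step (L) over $\C(x)$, where it gives the more precise conclusion $f\in C_{\ell h}(x)[e^{\lambda_1x},\dots,e^{\lambda_rx}]$. That conclusion fails after two steps, as shown by $e^{x^2}$ and, for $h=1$, by the double sine function $\exp\int\pi x\cot(\pi x)\,dx$.

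Less is known for other coefficients. The criteria of \cite{HS} for equations of order one were applied on elliptic curves in \cite{DHRS}, and criteria for order two are given in \cite{ADR}. Particular towers have been studied, such as that of the multiple gamma functions \cite{Nis}. De Shalit, Hardouin and Roques \cite{dSHR} treat any order over elliptic function fields, for the operator $x\mapsto qx$. To our knowledge, no classification for arbitrary towers was known.

The main step of the proof shows that every consistent pair of a linear differential system and a linear difference system over $\Theta$ is trivial. Several ideas are borrowed. The reduction to consistent systems goes back to \cite{HS,AS}, and the removal of singularities by moving them along an orbit is used in \cite{SS}. Vector bundles on elliptic curves were applied to such questions by de Shalit \cite{dS}. Our use of fields of definition follows the canonical base arguments of model theory, as in \cite{CH}. We do not treat general nonlinear difference equations, nor abelian varieties whose moduli are nonconstant periodic functions.

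Section~\ref{sec1} collects the difference algebra that we need. Section~\ref{sec2} brings in the derivation and constructs $\Theta$. Consistent systems are studied in Section~\ref{sec3}, and the results above are proved in Section~\ref{sec4}.

\section{Difference setting}\label{sec1}

Fix an extension of $\rho$ to $\overline\M$. It commutes with the unique extension of $\delta$, whose field of constants is $\C$. An object is \emph{periodic} if it is fixed by some power of $\rho$. Minimal polynomials show that the periodic elements of $\overline\M$ are exactly those of $k$.

A \emph{$\rho$-field} is a subfield of $\MM$ that contains $k$ and is mapped onto itself by a power of $\rho$. \emph{We replace $\rho$ by a power whenever convenient}, and difference equations are then replaced by their iterates. We write $\Delta=\rho-1$ and $\Delta_\times y=\rho(y)/y$. An element killed by a power of $\Delta$ lies in $k[x]$. The algebraic closure of a field $F$ in $\overline\M$ is denoted by $\overline F$.

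We shall use the following descent principle. A subspace of $\overline\M^{\,n}$ that is stable under the coordinatewise action of $\rho$ (resp.\ $\delta$) is defined over $k$ (resp.\ $\C$), as its reduced echelon basis shows. The same then holds for ideals, and so for closed subsets of a variety defined over $\C$. It follows that a nonempty $\rho$-stable constructible subset of such a variety has a $k$-point.

\begin{lem}\label{torsor}
Let $F$ be a $\rho$-field, $H$ an algebraic group over $\C$, and $U\in H(\MM)$ a point with $\rho(U)U^{-1}\in H(F)$. The Zariski closure $Z$ of $U$ in $H_F$ is a torsor under a closed subgroup $G$ of $H_k$, acting on the right. No nonempty proper closed subset of $Z$ is periodic.
\end{lem}

\begin{proof}
The set $U^{-1}Z$ is stable under the coordinatewise action of $\rho$. Hence it is a closed subset $G$ defined over $k$. For $c\in G(k)$, the $F$-closed set $Zc^{-1}$ contains $U$, so $Zc\subset Z$. Thus $G$ is a closed submonoid of $H_k$, hence a subgroup. If $Z'\subset Z$ is closed, periodic and nonempty, then $U^{-1}Z'$ contains some $c\in G(k)$. Then $Uc\in Z'$, so $Z'\supset Zc=Z$.
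\end{proof}

We call $G$ the \emph{Galois group} of $U$ over $F$; compare \cite{vdPS}. An element $c\in G(k)$ acts on $F(U)$ by $g_c(U)=Uc$, and $\rho g_c\rho^{-1}=g_{\rho(c)}$. The fixed field is $F$, and $G$ is connected if and only if $F$ is algebraically closed in $F(U)$. Every intermediate $\rho$-field $N$ is the fixed field of the Galois group of $U$ over $N$.

\begin{lem}\label{alb}
Let $B$ be obtained from a $\rho$-field $F$ by successively adjoining finitely many fundamental matrices of linear difference systems. Suppose that $F$ is algebraically closed in $B$. Then $\A(B\overline F)=\A(\overline F)$ for every abelian variety $\A$ over $\overline F$.
\end{lem}

\begin{proof}
Let $F=B_0\subset\dots\subset B_m=B$ be the algebraic closures in $B$ of the successive fields. Then $B_{i+1}$ is a finite $\rho$-stable extension of the function field of a torsor $Z$ over $B_i$, under a connected linear group. The branch locus of the normalization of $Z$ in $B_{i+1}$ is periodic, so it is empty by Lemma~\ref{torsor}. Over an algebraically closed field of characteristic zero, a connected finite \'etale cover of a connected linear group is again a linear group \cite{BS}, hence a rational variety. So each extension $B_{i+1}/B_i$ is geometrically rational. The lemma follows, because rational maps from rational varieties to abelian varieties are constant.
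\end{proof}

\subsection*{Meromorphic solutions}
Praagman's theorem \cite[Theorem 1]{Pra} states that for every $A\in\GL_n(\M)$ there is $U\in\GL_n(\M)$ with $\rho(U)=AU$.

\begin{lem}\label{pra}
Let $k_1\subset k$ be a finite extension of $C_h$ fixed pointwise by $\rho^\ell$. Every system $\rho^\ell(Y)=AY$ with $A\in\GL_n(\M k_1)$ has a fundamental matrix over $\M k_1$. In particular, every system over $\MM$ has a fundamental matrix over $\MM$, after passing to a power of $\rho$. No proper finite extension of $\MM$ in $\overline\M$ is stable under a power of $\rho$.
\end{lem}

\begin{proof}
View $(\M k_1)^n$ as a vector space over $\M$. By Praagman's theorem, it is spanned by the fixed vectors of $Y\mapsto A^{-1}\rho^\ell(Y)$. This proves the first two assertions. A finite stable extension of $\MM$ is therefore spanned by periodic elements, and these lie in $k$.
\end{proof}

\section{Differential setting}\label{sec2}

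A \emph{$(\rho,\delta)$-field} is a $\rho$-field stable under $\delta$. Let $F\subset F'$ be two such fields. A \emph{model} of $F'/F$ is a smooth $F$-variety $X$ with function field $F'$ such that:
\begin{itemize}
\item $\rho$ induces an automorphism of the scheme $X$, and $\delta\cO_X\subset\cO_X$;
\item no nonempty proper closed subset of $X$ is periodic or has a $\delta$-stable ideal.
\end{itemize}
If $t$ is a uniformizer at a prime divisor of a model, then $\delta t$ is a unit there.

\begin{lem}\label{model}
Let $F$ be a $(\rho,\delta)$-field and $H$ a connected commutative algebraic group over $\C$. Let $U\in H(\MM)$ be generic over $F$, with $\Delta U\in H(F)$ and with logarithmic derivative $v\in\Lie H\otimes F$. Then $H_F$ is a model of $F(U)/F$. The $F$-derivations defined by $\Lie H$ commute with $\rho$ and $\delta$.
\end{lem}

\begin{proof}
The automorphism $\rho$ acts on the coefficients and translates by $\Delta U$. The derivation $\delta$ is the sum of its action on the coefficients and the invariant vector field $v$. This gives the last assertion. Periodic subsets are excluded by Lemma~\ref{torsor}. If $Z\ne\emptyset$ has a $\delta$-stable ideal, then the ideal of $Z-U$ is stable under differentiation of the coefficients. So $Z-U$ has a $\C$-point $c$, and $Z$ contains the generic point $U+c$.
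\end{proof}

Let $X$ be a model of $F'/F$. Let $\mathcal P=\bigoplus_DF'/\cO_{X,D}$, where $D$ ranges over the prime divisors, and let $\pol:F'\to\mathcal P$ be the natural map. Define an additive map $\lambda$ from divisors to $\mathcal P$ by sending $D$ to the class of $\delta t/t$ in $F'/\cO_{X,D}$. Then $\pol(\delta a/a)=\lambda(\dv a)$. Both $\lambda$ and $\delta:\mathcal P\to\mathcal P$ are injective.

\begin{lem}\label{polar}
Let $a\in F'^*$ and $w,y,g\in F'$.
\begin{enumerate}
\item If $\Delta^mw=\delta a/a$, there is a divisor $D$ with $\pol(w)=\lambda(D)$ and $\Delta^mD=\dv a$.
\item If $H^1(X,\cO_X)=0$ and $\delta y=\Delta g$, there is $Y\in F'$ such that $\delta Y-g$ and $\Delta Y-y$ are regular on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a direct sum indexed by non-generic points of $X$, whose summands are permuted by $\rho$ as the points are. Then $\Delta$ is injective on it, because the support of a fixed element is finite and $\rho$-stable.

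Applied to the cokernel of $\lambda$, this gives (1). Applied to $\mathcal P/\delta\mathcal P$, it gives $\pol(g)=\delta\Pi$ for some $\Pi\in\mathcal P$, and then $\pol(y)=\Delta\Pi$. The cohomology of $\cO_X$ is computed by the Cousin complex \cite[Chapter IV]{Har}
$$F'\xrightarrow{\ \pol\ }\mathcal P\xrightarrow{\ d\ }\bigoplus_{\operatorname{codim}z=2}H^2_z(\cO_X)\longrightarrow\cdots.$$
We have $\Delta d\Pi=d\pol(y)=0$, so $d\Pi=0$. Hence $\Pi=\pol(Y)$ for some $Y$, which proves (2).
\end{proof}

A \emph{module} over a $(\rho,\delta)$-field is a finite-dimensional vector space with a connection $\delta$ and a commuting semilinear bijective action of a power of $\rho$. In coordinates, it is a consistent pair of systems
$$\rho(Y)=AY,\qquad \delta Y=A_1Y,\qquad \delta A=\rho(A_1)A-AA_1 .$$
A module is \emph{trivial} if it is spanned by periodic vectors. Quotients of trivial modules are trivial.

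\begin{lem}\label{bundle}
Let $X$ be a model of $F'/F$. Every module $E$ over $F'$ is the generic fibre of a vector bundle $\E$ on $X$ that is stable under $\rho$ and $\delta$.
\end{lem}

\begin{proof}
At a prime divisor $D$ there is at most one $\delta$-stable lattice. Indeed, let $\Lambda'\not\subset\Lambda$ be two of them, and let $j\geq1$ be minimal with $t^j\Lambda'\subset\Lambda$. For $e\in\Lambda'$ we get $jt^{j-1}(\delta t)e=\delta(t^je)-t^j\delta e\in\Lambda$, which contradicts minimality.

The lattice spanned by a fixed basis of $E$ is $\delta$-stable at all but finitely many $D$. Every $D$ has an infinite orbit, so transport by $\rho$ provides a $\delta$-stable lattice at every $D$. These lattices define a reflexive coherent sheaf, which is $\rho$-stable by uniqueness. The locus where it is not locally free is periodic, hence empty.
\end{proof}

\subsection*{The field $\Theta$}
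We treat the two cases of Theorem~\ref{thm2} together. \emph{In the linear case, the only abelian variety allowed in the construction of $\Theta$ is $0$.}

Let $\A^\natural$ be the universal vector extension of a complex abelian variety $\A$. It is an extension of $\A$ by a vector group, and it is functorial in $\A$. By \cite[Corollary 2.7]{Col},
\begin{equation}\label{coh}
H^0(\A^\natural,\cO)=\C,\qquad H^1(\A^\natural,\cO)=0 .
\end{equation}
In particular, no proper closed subgroup of $\A^\natural$ maps onto $\A$, even after extension of scalars.

A point $P$ of a commutative algebraic group, with coordinates in $\MM$, is \emph{polynomial} if $(\rho^\ell-1)^mP=0$ for some $\ell,m\geq1$. Its logarithmic derivative then has coordinates in $k[x]$. Let $\Theta_1$ be the field generated over $k(x)$ by the polynomial points of all the groups $\A^\natural$. For a $(\rho,\delta)$-field $F$, let
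$$\Y(F)=\{y\in\MM^*:\ \delta y/y\in F,\ \ \Delta_\times^my\in F\text{ for some $m$ and some power of }\rho\}.$$
We define $\Theta=\Theta_1(\Y(\Theta_1))$. It is stable under $\rho$ and $\delta$, and it is contained in $\D$.

An \emph{abelian field} is the last term of a chain $F_0=k(x)$, $F_j=F_{j-1}(Q_j)$, where $Q_j$ is a polynomial point of some $\A_j^\natural$, generic over $F_{j-1}$, with $\Delta Q_j\in\A_j^\natural(F_{j-1})$. It is the function field over $k$ of $X=\mathbb A^1\times\A^\natural$, where $\A=\prod\A_j$, with generic point $(x,Q)$ and $Q=(Q_j)_j$. Note that $\cO(X)=k[x]$ and $\Pic X=\Pic\A_k$.

\begin{lem}\label{abel}
The variety $X$ is a model over $k$. Every finite subset of $\Theta_1$ lies in an abelian field. A point of an allowed abelian variety is polynomial if and only if it is rational over $\Theta_1$.
\end{lem}

\begin{proof}
Let $F=k(x)(Q)$ be an abelian field and $\mathcal B$ a complex abelian variety. A rational map $X\to\mathcal B_k$ factors through $\A_k$. So it is the sum of a constant and a homomorphism $\psi:\A\to\mathcal B$, which is necessarily defined over $\C$. Hence all points of $\mathcal B(F)$ are polynomial. Moreover, a polynomial point $P$ of $\mathcal B^\natural$ whose image in $\mathcal B$ is rational over $F$ has the form
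\begin{equation}\label{star}
P=\psi^\natural(Q)+c+p(x),
\end{equation}
where $c\in\mathcal B^\natural(k)$ and $p(x)$ is a point of the vector subgroup with coordinates in $k[x]$. In particular, $P$ is rational over $F$.

Formula \eqref{star}, applied to $\Delta Q_j$ over $F_{j-1}$, shows that $\rho$ is an automorphism of $X$. Clearly $\delta\cO_X\subset\cO_X$. An irreducible closed subset that is periodic, or has a $\delta$-stable ideal, dominates the previous stage by induction. It then contains the generic fibre by Lemma~\ref{model}. So $X$ is a model.

Choose $Q'$ with $nQ'=Q$. Some $\Delta^mQ'$ is torsion, so $\Delta^{m+1}Q'=0$, and $Q'$ is rational over $\MM$ by Lemma~\ref{pra}. Put $F^{1/n}=k(x)(Q')$. By \eqref{star}, a polynomial point $P$ such that $nP$ is rational over $F$ is itself rational over $F^{1/n}$. Applied to the points $\Delta Q'_j$, this shows that $F^{1/n}$ is abelian.

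We now enlarge $F$ to an abelian field over which a given polynomial point $P$ of $\mathcal B^\natural$ is rational. By the previous paragraph we may work up to isogeny, and assume that $\mathcal B$ is simple. By induction on the least $m$ with $\Delta^mP=0$, we may assume that $\Delta P$ is rational over $F$. If the Galois group of $P$ maps onto $\mathcal B_k$, it is $\mathcal B^\natural_k$, and $F(P)$ is abelian. Otherwise its image is finite. Then \eqref{star} applies to some $nP$, and $P$ is rational over $F^{1/n}$.

It remains to lift a polynomial point of $\mathcal B$ to a polynomial point of $\mathcal B^\natural$. Take any lift $P$, and a power of $\rho$ for which Lemma~\ref{pra} applies to its coordinates. Some $\Delta^mP$ lies in the vector subgroup. By that lemma it equals $\Delta^mv$ for a point $v$ of this subgroup, and $P-v$ is the required lift.
\end{proof}

\begin{lem}\label{mult}
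Every finite subset of $\Theta$ lies in the last term of a chain $F_0=\Theta_1$, $F_i=F_{i-1}(y_i)\subset\Theta$, where $y_i$ is transcendental over $F_{i-1}$ and both $\Delta_\times y_i$ and $\delta y_i/y_i$ lie in $F_{i-1}$. Moreover, $\Y(\Theta)=\Theta^*$.
\end{lem}

\begin{proof}
We first show that $\Y(\Theta_1)/\Theta_1^*$ is torsion-free. Let $y\in\Y(F)$ with $y^n\in F$, where $F$ is abelian. By Lemma~\ref{polar}(1), $\dv(y^n)=nD$ for a divisor $D$. The class of $D$ in $\Pic\A_k$ is $n$-torsion, so its pullback under multiplication by $n$ is trivial. Since $\cO(X)^*=k^*$, we get $y\in F^{1/n}$.

A finite subset of $\Y(\Theta_1)/\Theta_1^*$ therefore lies in a free abelian group of finite rank on which $\Delta_\times$ is nilpotent. Choose the $y_i$ to form a triangular basis. They are algebraically independent by the Kolchin--Ostrowski theorem \cite{Kol}: in the absence of new constants, exponentials of integrals are algebraically dependent only if a nontrivial monomial in them lies in the base field.

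For the last assertion, it suffices to prove that $\Y(F(y))=F(y)^*\,\Y(F)$ at each step of such a chain. Let $z\in\Y(F(y))$. Apply Lemma~\ref{polar}(1) to the model $\mathbb G_m$, on which all divisors are principal. After dividing $z$ by an element of $F(y)^*$, we have $w=\delta z/z\in F[y^{\pm1}]$ and $\Delta_\times^mz=ay^j$ with $a\in F$. Then $\Delta^mw\in F$. So each monomial of $w$ of nonzero degree is killed by $\Delta^m$, lies in $k[x]\subset F$, and must vanish. Thus $w\in F$ and $\Delta_\times^{m+1}z\in F$.
\end{proof}

\begin{propo}\label{explicit}
The field $\Theta$ is contained in the field of Theorem~\ref{thm}(2). In the linear case, it is contained in $k(x)(e^z:z\in\mathcal Z)$.
\end{propo}

\begin{proof}
If $\A(\C)=V/\Lambda$, then $\A^\natural(\C)=(\Lambda\otimes\C)/\Lambda$. Write $z\in V$ for the image of $u\in\Lambda\otimes\C$. A polynomial point of $\A^\natural$ lifts to a germ $u(x)$ with coordinates in $\mathcal Z$.

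Let $\vartheta$ be a normalized theta function, with Hermitian form $\mathsf H$. Extend $\omega\mapsto\pi\mathsf H(\cdot,\omega)$ from $\Lambda$ to a $\C$-linear map $u\mapsto L_u$ from $\Lambda\otimes\C$ to $V^*$. For $e\in V$, the function
$$\zeta_e(u)=\partial_e\log\vartheta(z)-L_u(e)$$
is meromorphic, $\Lambda$-periodic, and affine on the fibres of $\A^\natural\to\A$. So it is rational on $\A^\natural$. If $\mathsf H$ is nondegenerate, these functions give coordinates on the fibres. Since $\C(\A)$ consists of quotients of theta functions, $\Theta_1$ lies in the stated field.

Now let $y\in\Y(F)$, with $F=k(x)(Q)$ abelian. By Lemma~\ref{polar}(1), $\pol(\delta y/y)=\lambda(D)$. Every class in $\Pic\A_k$ has the form $\tau_c^*D_1-D_2$, where $D_1,D_2$ are effective divisors over $\C$ and $\tau_c$ is the translation by some $c\in\A(k)$. After dividing $y$ by an element of $F^*$, we may assume that $D$ is the pullback of $\tau_c^*D_1-D_2$.

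Lift $c$ to $\A^\natural(k)$, let $u(x)$ lift $Q+c$, and let $\vartheta$ have divisor $D_1$. Put
$$Y_1=\vartheta(z(x))\exp\Bigl(-\int L_{u(x)}(z'(x))\,dx\Bigr).$$
Then $\delta Y_1/Y_1$ is a $k[x]$-linear combination of the $\zeta_e(Q+c)$. So it lies in $F$, and its polar part is the image under $\lambda$ of the pullback of $\tau_c^*D_1$. Define $Y_2$ in the same way from $D_2$ and $Q$. The logarithmic derivative of $yY_2/Y_1$ lies in $\cO(X)=k[x]$. Hence $y=e^{z_0}Y_1/Y_2$ with $z_0\in\mathcal Z$. In the linear case, $Y_1=Y_2=1$.
\end{proof}

\section{Consistent systems}\label{sec3}

This section is devoted to the following result, on which both theorems rest.

\begin{propo}\label{trivial}
Every module over $\Theta$ is trivial.
\end{propo}

Call a $(\rho,\delta)$-field $F\subset\Theta$ \emph{good} if every module over $F$ becomes trivial over $\Theta$. By Lemmas~\ref{abel} and~\ref{mult}, it suffices to show that $k(x)$ is good, and that goodness passes along the steps of the chains in these lemmas. We need two preliminary results.

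\begin{lem}\label{end}
Let $F\subset F'\subset\Theta$ be $(\rho,\delta)$-fields, with $F$ good, and let $E$ be a module over $F'$. Suppose that $\End E$ is spanned over $F'$ by a finite-dimensional $F$-subspace stable under $\rho$ and $\delta$. Then $E$ becomes trivial over $\Theta$.
\end{lem}

\begin{proof}
The module $\End E$ becomes trivial over $\Theta$. Its periodic elements then give a $k$-form of a matrix algebra, which is a matrix algebra because $k$ is algebraically closed. The matrix units provide a basis $e_1,\dots,e_n$ of $E\otimes\Theta$ and an element $a\in\Theta^*$ with $\rho e_i=ae_i$ for all $i$. Consistency on $\det E$ gives $w\in\Theta$ with $\Delta w=n\,\delta a/a$.

Choose $y\in\MM^*$ with $\rho(y)=y/a$. Then $\delta y/y+w/n$ is periodic, so $y\in\Y(\Theta)=\Theta^*$. The vectors $ye_i$ are periodic.
\end{proof}

\begin{lem}\label{slope}
Let $F$ be a $(\rho,\delta)$-field, and let $y$ be transcendental over $F$ with $\Delta y,\delta y\in F$. If a module $E$ over $F(y)$ has no $\rho$-stable lattice at $y=\infty$, then $\delta y\in\Delta F+\delta F$.
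\end{lem}

\begin{proof}
The automorphism $\rho$ is an isometry of $F((1/y))$. Over such a field, a difference module is a direct sum of pure modules, and a pure module of slope $0$ has a stable lattice \cite[\S14.4]{Ked}. So the completion of $E$ has a nonzero slope. The sum of the summands whose slopes have a given sign is the set of $e$ with $\rho^ne\to0$ as $n\to+\infty$, or as $n\to-\infty$. It is $\delta$-stable, since $\delta$ is continuous and commutes with $\rho$.

The determinant of such a nonzero summand gives $a,g\in F((1/y))$ with
$$\Delta g=\delta a/a,\qquad a=a_0y^s(1+a_1y^{-1}+\cdots),\qquad s\neq0 .$$
Write $g=\sum g_jy^j$. Comparing the coefficients of $y^{-1}$ gives $\Delta g_{-1}=s\,\delta y+\delta a_1$.
\end{proof}

\begin{center}
Step 1: The field $k(x)$.
\end{center}

Suppose that $1=\Delta g+\delta a$ with $g,a\in k$. Averaging over a common period gives $a'\in k$ with $\delta a'=1$. Then $x-a'\in\C$, which is absurd. By Lemmas~\ref{bundle} and~\ref{slope}, a module $E$ over $k(x)$ therefore extends to a $\rho$-equivariant bundle on $\mathbb P^1_k$. The sections of a large twist form a finite-dimensional $\rho$-stable $k$-space that spans $E$.

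After passing to a power of $\rho$, we may put the matrix of $\rho$ on this space in Jordan form, with fixed eigenvalues. The corresponding system is solved by polynomials in $x$ and by elements $y$ with $\Delta_\times y\in k^*$. Such elements satisfy $\delta y/y\in k[x]$, so they lie in $\Theta$. Hence $k(x)$ is good.

\begin{center}
Step 2: Abelian steps.
\end{center}

Let $F$ be good, and let $F'$ be generated over $F$ by a generic point of $H=\A^\natural$, as in the definition of an abelian field. Let $\pi:H\to\A$ be the projection, and let $P\in\A(F')$ be the image of the generic point. Let $E$ be a module over $F'$, and let $\E$ be the bundle on $H_F$ given by Lemma~\ref{bundle}.

\emph{Extension to the boundary.} Choose a basis $(\xi_i)$ over $\C$ of the Lie algebra of the vector subgroup of $H$. It presents $H$ as a fibre product of $\mathbb G_a$-torsors over $\A$. Completing each of them to a $\mathbb P^1$-bundle, we get a projective variety $\overline H$ on which $H$ acts, with boundary divisors $D_i$.

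Fix $\xi=\xi_i$. Its kernel $F''\subset F'$ is a $(\rho,\delta)$-field. We have $F'=F''(y)$ with $\xi y=1$ and $\Delta y,\delta y\in F''$, and $D_i$ is the place $y=\infty$. Suppose that $\delta(y+a)=\Delta g$ with $a,g\in F''$. By \eqref{coh} and Lemma~\ref{polar}(2), there is $Y\in F'$ with
$$\delta Y-g\in F,\qquad \Delta Y-y-a\in F.$$
Applying $\xi$, we find $\delta(\xi Y)=0$ and $\Delta(\xi Y)=1$. This is impossible, since $\rho$ fixes $\C$. By Lemma~\ref{slope}, $E$ has a $\rho$-stable lattice at every $D_i$.

Thus $\E$ extends to a $\rho$-equivariant coherent sheaf on $\overline H_F$. Filtering by the order of the pole along $\sum D_i$, we see that $\pi_*\E$ is an increasing union of $\rho$-equivariant coherent sheaves on $\A_F$. We now extend scalars to $\overline F$.

\emph{Every $\rho$-equivariant coherent sheaf $\F$ on $\A_{\overline F}$ is invariant under all translations.} Equivariance implies that the sheaf $\tau_P^*\F$ on $\A_{\overline\M}$ is isomorphic to its conjugate under the coordinatewise action of $\rho$. In a suitable Quot scheme over $\C$, the points whose sheaf is isomorphic to $\tau_P^*\F$ therefore form a nonempty $\rho$-stable constructible set. This set has a $k$-point, so $\tau_P^*\F\simeq\F_0$ with $\F_0$ defined over $k$. The set of $p\in\A$ with $\tau_p^*\F\simeq\F_0$ is a coset of the stabilizer of $\F$. It is defined over $\overline F$ and contains the generic point $P$. Hence the stabilizer is $\A$, as claimed.

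\emph{Splitting of $\E$.} A translation-invariant coherent sheaf is a direct sum of bundles $L\otimes\mathcal U$, where $L\in\Pic^0\A$ and $\mathcal U$ is an iterated extension of copies of $\cO$ \cite[Theorem~4.17]{Muk}. By \eqref{coh}, $\pi^*\mathcal U$ is trivial. For $L,L'\in\Pic^0\A$, the space $\Hom(\pi^*L,\pi^*L')$ is $\overline F$ if $L\simeq L'$. It is $0$ otherwise, because $\pi_*\cO_H$ is a union of iterated extensions of copies of $\cO$.

Since $\pi$ is affine, $\E$ is an equivariant quotient of some $\pi^*\F$ with $\F$ as above. The direct image of the kernel lies in $\F\otimes\pi_*\cO_H$, so it is also a union of equivariant coherent sheaves. Hence $\E$ is the cokernel of a map between direct sums of bundles $\pi^*L$. The computation of $\Hom$ now gives
$$\E_{\overline F}\simeq\bigoplus_i(\pi^*L_i)^{\oplus r_i},\qquad L_i\in\Pic^0\A\ \text{ distinct},$$
and the summands are uniquely determined.

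Translations act trivially on $\Pic^0\A$, so the coordinatewise action of $\rho$ permutes the $L_i$. They are therefore defined over $k$. So each summand descends to a subbundle $\E_i$ over $F$, stable under a power of $\rho$. It is stable under $\delta$, because the components of $\delta$ between distinct summands are $\cO$-linear. The finite-dimensional $F$-space $H^0(H_F,\End\E_i)$ is stable under $\rho$ and $\delta$ and generates $\End\E_i$. By Lemma~\ref{end}, $F'$ is good. It follows that $\Theta_1$ is good.

\begin{center}
Step 3: Multiplicative steps.
\end{center}

Let $F$ be good, and let $F'=F(y)$ be a step as in Lemma~\ref{mult}. Let $E$ be a module over $F'$, and let $\E$ be the $F[y^{\pm1}]$-lattice given by Lemma~\ref{bundle}.

\emph{There are $\delta$-stable lattices at $y=0$ and at $y=\infty$.} Let $\nu$ be the valuation at one of these places. Note that $\nu(\delta g)\geq\nu(g)$ for $g\in F'$. Let $e$ be a cyclic vector for $\delta$, with annihilator $L=\delta^n+c_1\delta^{n-1}+\dots+c_n$. It suffices to show that $\nu(c_i)\geq0$ for all $i$.

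Suppose that $r=\max_i(-\nu(c_i)/i)>0$. Extend $\nu$ to the ring $F'[\delta]$ by giving $\delta$ the weight $-r$. The associated graded ring is the commutative ring $F[y^{\pm1},T]$. Taking initial forms therefore defines a homomorphism from the multiplicative group of the skew field of fractions of $F'[\delta]$ to $F(y,T)^*$.

If $A_1$ is the matrix of the connection, a change of basis conjugates $\delta-A_1$. In a cyclic basis, the Dieudonn\'e determinant of $\delta-A_1$ is $\pm L$. So the initial form of $L$ does not depend on the cyclic vector. Using the cyclic vector $\rho e$, we see that its coefficients are fixed by $\rho$. One of them is a monomial $cy^j$ with $c\in F^*$ and $j\neq0$. This monomial then lies in $k\subset F$, a contradiction.

\emph{Composition factors.} Let $\Lambda_0,\Lambda_\infty$ be the lattices just found. Put $\E^{\geq j}=\E\cap y^j\Lambda_0$ and $\E^{\leq j}=\E\cap y^j\Lambda_\infty$. In the rest of this step, a \emph{$\delta$-space} is a finite-dimensional $F$-space with a connection. The spaces $\E^{\geq-j}\cap\E^{\leq j}$ are $\delta$-spaces, and their union is $\E$.

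Let $\Sigma$ be the set of isomorphism classes of simple $\delta$-spaces occurring as subquotients of $\E$. The group $\Z$ acts on $\Sigma$ by $S\mapsto y^jS$. There are finitely many orbits, because $\E^{\geq j}/\E^{\geq j+1}=y^j(\E^{\geq0}/\E^{\geq1})$. The action is free: if $y^jS\simeq S$, determinants give $g\in F^*$ with $\delta(gy^{j\dim S})=0$, so $j=0$.

Choose $d:\Sigma\to\Z$ with $d(yS)=d(S)+1$. Considering graded pieces, we find a constant $c$ such that, for all $j$:
\begin{itemize}
\item the factors of $\E^{\geq j}$ and of $\E/\E^{\leq j}$ satisfy $d\geq j-c$;
\item the factors of $\E^{\leq j}$ and of $\E/\E^{\geq j}$ satisfy $d\leq j+c$.
\end{itemize}
If a $\delta$-space $N\subset\E$ has no factor with $|d-j|\leq c$, it follows that
\begin{equation}\label{split}
N=(N\cap\E^{\geq j})\oplus(N\cap\E^{\leq j}).
\end{equation}
Indeed, the first summand carries exactly the factors of $N$ with $d>j+c$, and the second those with $d<j-c$.

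\emph{Splitting of $\E$.} The action of $\rho$ on $\Sigma$ commutes with that of $\Z$. After passing to a power, $\rho S=y^{s(S)}S$, where the integer $s(S)$ depends only on the orbit of $S$. Let $N\subset\E$ be a $\delta$-space. The factors of $\rho^nN$ have degrees $d(S)+ns(S)$, where $S$ runs over the factors of $N$. For large $n$, those with different values of $s$ are far apart. By \eqref{split}, $\rho^nN$ is then a direct sum of $\delta$-spaces on whose factors $s$ is constant, and hence so is $N$.

Thus $\E=\bigoplus_s\E_s$, where $\E_s$ is the sum of the $\delta$-spaces all of whose factors have the value $s$. Each $\E_s$ is stable under $y^{\pm1}$, $\rho$ and $\delta$.

For a $\delta$-space $N\subset\E_s$, the spaces $y^{-ns}\rho^nN$, $n\in\Z$, all have the same factors. So they lie in a single space $\E^{\geq-j}\cap\E^{\leq j}$. In a basis of $\E_s$, the matrix of $\rho^n$ is therefore $y^{ns}$ times a matrix of Laurent polynomials of bounded degree, uniformly in $n\in\Z$. The scalar factors cancel in $\End\E_s$. Hence the $\rho$-orbits of the matrix units span a finite-dimensional $F$-space. The $\delta$-span of this space is $\rho$-stable, and it is still finite-dimensional because $\End\E_s$, like $\E$, is a union of $\delta$-spaces. By Lemma~\ref{end}, $F'$ is good. This completes the proof of Proposition~\ref{trivial}.\qed

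\section{Proof of the main results}\label{sec4}

By Proposition~\ref{trivial}, a finite-dimensional $\Theta$-subspace of $\MM$ that is stable under $\rho$ and $\delta$ lies in $\Theta$. In particular, \emph{$\Theta$ is algebraically closed in every $\rho$-field that is finitely generated over it}. We treat first a single system, then a chain of systems, and finally the towers of the introduction.

\begin{center}
Step 1: A single system.
\end{center}

\begin{propo}\label{one}
If $U\in\GL_n(\MM)$ is a fundamental matrix of a difference system over $\Theta$, then $\Theta(U)\cap\D=\Theta$.
\end{propo}

\begin{proof}
Let $f\in\Theta(U)\cap\D$, and let $N$ be the field generated over $\Theta$ by all the $\delta^j\rho^if$. The $\rho^if$ generate a finitely generated field and are differentially algebraic, so $N$ is finitely generated. The matrix
$$U_1=\begin{pmatrix}U&0\\ \delta U&U\end{pmatrix}$$
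is again a fundamental matrix of a system over $\Theta$. Repeating this prolongation, we may assume that $N\subset\Theta(U)$. The Galois group $G$ of $U$ is connected. Let $\widetilde N$ be the compositum of the fields $g(N)$, $g\in G(k)$. It is a $G$-stable $\rho$-field. So it is the function field of a torsor under a quotient $\overline G$ of $G$. We must show that $\overline G$ is trivial.

Let $g\in G(k)$, and lift it to the Galois group of $U_1$. Then $g(U)=Uc$ and $g(\delta U)=(\delta U)c+Uc'$, with $c,c'$ over $k$. It follows that the $\Theta$-derivation $\eta_g=g^{-1}\delta g-\delta$ of $\Theta(U)$ sends $U$ to $UC$, for a matrix $C$ over $k$. It is tangent to the torsor, so $\eta_g\in\Lie G$. Since $N$ is $\delta$-stable and $\Lie G$ preserves $\widetilde N$, the identity
\begin{equation}\label{conj}
\delta g=g(\delta+\eta_g)
\end{equation}
shows that $\widetilde N$ is $\delta$-stable.

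Let $\mathfrak g$ be the space of $G$-invariant $\Theta$-derivations of $\widetilde N$. It has dimension $\dim\overline G$ over $\Theta$ and is stable under conjugation by $\rho$. Its elements commute with $\Lie\overline G$, so \eqref{conj} shows that it is stable under $[\delta,\cdot]$. It is thus a module, and it is trivial by Proposition~\ref{trivial}. A basis of $\Lie\overline G$ is a periodic $\widetilde N$-basis of the space of all $\Theta$-derivations, so every periodic derivation lies in $\Lie\overline G$. Comparing dimensions, we get $\Lie\overline G\subset\mathfrak g$. Hence the adjoint action of $\overline G$ is trivial, and $\overline G\simeq\mathbb G_a^a\times\mathbb G_m^b$.

Let $W$ be the $k$-space of those $y\in\widetilde N$ such that $\rho^\ell(y)-y\in\Theta$ for some $\ell\geq1$. It is stable under $\rho$ and $\delta$. The map $y\mapsto(\eta\mapsto\eta y)$ embeds $W/\Theta$ in the dual of $\Lie\overline G$. So $\Theta W$ is finite-dimensional over $\Theta$, and $W=\Theta$.

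Torsors under $\mathbb G_a$ and $\mathbb G_m$ over a field are trivial. A nonzero additive character of $\overline G$ would therefore give an element of $W\setminus\Theta$, so $a=0$. A nontrivial multiplicative character would give $y\in\widetilde N\setminus\Theta$ with $\Delta_\times y\in\Theta$. Then $\delta y/y\in W=\Theta$, so $y\in\Y(\Theta)=\Theta^*$, a contradiction. Hence $b=0$.
\end{proof}

\begin{center}
Step 2: Chains of systems.
\end{center}

\begin{propo}\label{chain}
Let $B$ be obtained from $\Theta$ by successively adjoining finitely many fundamental matrices. Then $B$ and $\D$ are linearly disjoint over $\Theta$.
\end{propo}

\begin{proof}
Assume the result for $B$, and let $U\in\GL_n(\MM)$ satisfy $\rho(U)=AU$ with $A\in\GL_n(B)$. By induction, it suffices to show that $B(U)$ and $B\D$ are linearly disjoint over $B$. Suppose that they are not.

For some $d$, the space of polynomial relations of degree at most $d$ among the entries of $U$ over $B\D$ is then not defined over $B$. This space is stable under the semilinear bijection $R(T)\mapsto R^\rho(AT)$, whose matrix has entries in $B$. Let $V\subset B\D$ be the $B$-span of its Pl\"ucker coordinates, scaled so that $1\in V$. Then
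$$2\leq\dim_BV<\infty,\qquad \rho(V)=uV\ \text{ for some }u\neq0 .$$
In particular, $B(V)$ is a $\rho$-field. We shall descend this situation from $B$ to $\Theta$.

Let $N$ be the smallest field with $\Theta\subset N\subset\D$ such that $N\cdot B(V)$ and $\D$ are linearly disjoint over $N$. It is generated over $\Theta$ by the field of definition of the ideal of relations over $\D$ among finitely many generators of $B(V)/\Theta$. So $N$ is finitely generated. It is $\rho$-stable by uniqueness, and $V\subset BN$ by linear disjointness.

Both $B$ and $N$ are regular extensions of $\Theta$. Choose smooth projective varieties $X_B$ and $X_N$ with these function fields. The ring $\mathcal R=B\otimes_\Theta N$ is a normal noetherian domain. Its prime divisors are those of $X_B\times X_N$ that dominate both factors. We need two facts about it.
\begin{itemize}
\item \emph{Its class group is torsion.} By Lemma~\ref{alb}, $X_B$ has trivial Albanese variety over $\overline\Theta$. So over $\overline\Theta$ every divisor class on the product is a sum of pullbacks from the factors. Taking a norm, we see that a multiple of each class is such a sum over $\Theta$.
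\item \emph{Its units are $B^*N^*$.} The divisor of a unit is a sum of two pullbacks. Each is principal, as one sees by restricting to the generic fibres of the projections.
\end{itemize}

Replace $V$ by the span of the $m$-fold products of its elements, for a suitable $m$, and rescale. By the first fact, we may then assume that $V\subset\mathcal R$ and that the elements of $V$ have no common prime divisor. The same holds for $\rho(V)=uV$, so $u$ is a unit of $\mathcal R$. By the second fact, we may take $u\in N^*$.

Let $W\subset N$ be the smallest $\Theta$-subspace with $V\subset B\otimes_\Theta W$. Then $2\leq\dim_\Theta W<\infty$ and $\rho(W)=uW$. Choose $y\in\MM^*$ with $\rho(y)=y/u$. The space $yW$ is $\rho$-stable, so a basis of it is a solution vector of a system over $\Theta$. This vector has the form $U'c$, with $U'$ a fundamental matrix and $c$ a vector over $k$. The quotients of nonzero elements of $W$ thus lie in $\Theta(U')\cap\D$, which is $\Theta$ by Proposition~\ref{one}. This contradicts $\dim_\Theta W\geq2$.
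\end{proof}

\begin{center}
Step 3: Conclusion.
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Propositions~\ref{explicit} and~\ref{chain}, it suffices to show that every field $K_i$ of a tower lies in a field $B$ as in Proposition~\ref{chain}. Note that each $K_i$ is stable under $\rho$. Suppose that $K_i\subset B$. After a step (L), we have $K_{i+1}\subset B(U)$, where $U$ is a fundamental matrix of the system.

Consider a step (A). We have $\A(B)=\A(\Theta)$ by Lemma~\ref{alb}, and $\A(\Theta)=\A(\Theta_1)$ by Lemma~\ref{mult}. By Lemma~\ref{abel}, the point $\rho(Q)-Q$ is polynomial. Hence $Q$ is polynomial, and it is rational over $\Theta_1$ by the same lemma. So $K_{i+1}\subset B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
If $f\in K_m\cap\D$, then $f\in\Theta$ by Theorem~\ref{thm2}, so $f$ has the stated form. Conversely, differential algebraicity over $k$ is preserved by field operations, integration and exponentiation. The second logarithmic derivatives of a theta function are abelian functions, so its partial derivatives generate an algebra of finite transcendence degree. Hence all the listed functions are differentially algebraic over $k$, and therefore over $C_h$.
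\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use the field $\Theta$ of the linear case. Let $\Y_0$ be the group of polynomial points of $\mathbb G_m$. It contains $k^*$ and every $e^{p(x)}$. By Lemma~\ref{polar}(1), $\Y(k(x))=k(x)^*\,\Y_0$. Moreover $\Y_0\cap k(x)=k^*$, since $\Delta$ is injective on divisors. By the Kolchin--Ostrowski theorem, $x$ is transcendental over $k(\Y_0)$. Hence $\Theta=k(\Y_0)(x)$ carries a degree in $x$, and $\rho$ preserves this degree.

The function $f$ belongs to a linear tower. If it were differentially algebraic over $C_h(x)$, it would lie in $\Theta$. Exactly one term of $\sum a_i\rho^if$ would then have maximal degree, and the sum could not vanish.
\end{proof}

\end{document}
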